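\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}

\title[Curves of all genera in Kodaira-Thurston]{Pseudoholomorphic curves of all genera\\ in the Kodaira-Thurston manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the primary family Gromov-Witten invariants of the twistor circle of symplectic forms on the Kodaira-Thurston manifold, in every genus and every non-zero homology class. We allow a Chern class of the Hodge bundle as a further insertion, and we treat the manifolds underlying all primary Kodaira surfaces. The answer is expressed through coefficients of quasimodular forms. In genus one it corrects a formula of Evans and K\k{e}dra. The proof shows that the curves being counted can be kept away from a Lagrangian torus whose complement embeds in an abelian surface.
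\end{abstract}
\maketitle

\section{Introduction}

A generic complex two-torus contains no curves, so the Gromov-Witten invariants of an abelian surface vanish. Bryan and Leung \cite{BL1,BL2} recovered the enumerative geometry of K3 and abelian surfaces by counting curves in a whole twistor sphere of complex structures, and found that the counts in primitive classes are coefficients of quasimodular forms. For abelian surfaces this theory is now very well understood. Hodge classes were incorporated by Bryan, Oberdieck, Pandharipande and Yin \cite{BOPY}, and imprimitive classes were treated by Blomme \cite{Bl1,Bl2}, Blomme and Carocci \cite{BC}, and Oberdieck and Pandharipande \cite{OP}.

Evans and K\k{e}dra \cite{EK} asked whether formulae of this kind exist for symplectic manifolds which are not K\"ahler. They introduced a twistor circle on the Kodaira-Thurston manifold \cite{Th} and studied its genus one invariants, by proving that every pseudoholomorphic torus comes from a homomorphism of Lie groups. That method is particular to tori, and we know of no earlier computation in higher genus. Here we compute the invariants in all genera.

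\begin{dfn}
For an integer $k\geq 1$, let $K=K_k$ be the quotient of $\RR^4$ by the group generated by the unit translations in $y$, $z$, $t$ and by
\[(x,y,z,t)\mapsto(x+1,y,z+ky,t).\]
Put $\gamma=dz-kx\,dy$. The \emph{twistor family} $W$ is the circle of symplectic forms
\[\omega_\theta=dt\wedge a_\theta+\gamma\wedge b_\theta,\]
where $a_\theta=\cos\theta\,dx+\sin\theta\,dy$ and $b_\theta=-\sin\theta\,dx+\cos\theta\,dy$. We orient $W$ in the direction of decreasing $\theta$.
\end{dfn}

The Kodaira-Thurston manifold is $K_1$, and the $K_k$ are the smooth manifolds underlying the primary Kodaira surfaces. As in \cite{EK}, we use the bases
\begin{gather*}
\ee_{13}=[dy\wedge dt],\quad \ee_{23}=[dx\wedge dt],\quad \ee_{14}=[dy\wedge\gamma],\quad \ee_{24}=[dx\wedge\gamma],\\
\ee_{134}=[dy\wedge dt\wedge\gamma],\quad \ee_{234}=[dx\wedge dt\wedge\gamma],\quad \ee_{124}=[dy\wedge dx\wedge\gamma]
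\end{gather*}
of $H^2(K;\QQ)$ and $H^3(K;\QQ)$, and the dual bases $E_{ij}$, $E_{ijl}$ of homology. The point class is $\pt=[dt\wedge dx\wedge\gamma\wedge dy]$. For $A\in H_2(K;\ZZ)\cong\ZZ^4\oplus\ZZ/k$ we write $A_{ij}=\ee_{ij}(A)$, so that
\[A^2=2(A_{14}A_{23}-A_{13}A_{24}).\]
Let $\lambda_j$ be the $j$-th Chern class of the Hodge bundle and put $\Lambda_j=(-1)^j\lambda_j$. We write $\langle\Lambda_j;\alpha_1,\ldots,\alpha_m\rangle_{g,A}$ for the genus $g$ invariant of the family $W$ with insertions $\alpha_i\in H^*(K;\QQ)$; see Section \ref{famGW}. The primary invariants are those with $j=0$. Non-constant pseudoholomorphic curves in $K$ have positive genus and represent non-torsion classes, so we consider only such $g$ and $A$.

For $n\geq0$ define numbers $s_{g,n}(h)$ by
\begin{equation}\label{sdef}
\Bigg(\sum_{a,b\geq1}a\Big(2\sin\frac{bv}{2}\Big)^2q^{ab}\Bigg)^{n}=\sum_{g,h}s_{g,n}(h)\,v^{2g-2}q^h.
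\end{equation}
In particular $s_{g,n}(h)=0$ for $h<0$.

\begin{thm}\label{main}
Let $A\in H_2(K;\ZZ)$ be a non-torsion class and let $0\leq n\leq g-1$. Put
\[c_{g,n}(A)=\sum_{dA'=A}d^{\,2g+2n-2}\,s_{g,n}\!\left(\frac{A^2}{2d^2}\right),\]
where the sum is over all pairs $(d,A')\in\ZZ_{>0}\times H_2(K;\ZZ)$ with $dA'=A$. Then, with $\Lambda=\Lambda_{g-1-n}$,
\begin{align}
\label{m1}\langle\Lambda;\pt^n,\ee_{i34}\rangle_{g,A}&=A_{i3}\,c_{g,n}(A)&&(i=1,2),\\
\label{m2}\langle\Lambda;\pt^n,\ee_{124}\rangle_{g,A}&=0,\\
\label{m3}\langle\Lambda;\pt^{n-1},\ee_{134},\ee_{234},\ee_{124}\rangle_{g,A}&=\frac{A^2}{2n}\,c_{g,n}(A)&&(n\geq1).
\end{align}
Every invariant $\langle\Lambda_j;\alpha_1,\ldots,\alpha_m\rangle_{g,A}$ either vanishes or reduces to these by multilinearity, graded symmetry and the divisor equation.
\end{thm}

When $n=g-1$ there is no Hodge class, and
\[\sum_hs_{g,g-1}(h)\,q^h=\left(q\frac{d}{dq}G_2\right)^{g-1},\qquad G_2=-\frac1{24}+\sum_{h\geq1}\sigma_1(h)q^h.\]
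Geometrically, the curves of genus $g$ through $g-1$ points move in a one-dimensional family, and the theorem says that they sweep out the class
\[c_{g,g-1}(A)\,(A_{13}E_{134}+A_{23}E_{234})\in H_3(K;\ZZ).\]

\begin{exm}
Suppose $A^2=2h>0$. For $g\geq2$ the primary invariant \eqref{m3} is non-zero exactly when $g\leq h+1$, which is the range permitted by the adjunction formula. It equals $1$ when $g=h+1$. If $A$ is primitive and $g=2$, it equals $h^2\sigma_1(h)$.
\end{exm}

\begin{exm}\label{exone}
Let $k=1$ and $g=1$. The invariant vanishes unless $A^2=0$. If $A^2=0$ and $A$ has divisibility $\mu$ then, in the notation of \cite{EK},
\begin{equation}\label{genusone}
\GW_{1,1}(W,A)=\sigma_0(\mu)\,(A_{13}E_{134}+A_{23}E_{234}).
\end{equation}
In place of $\sigma_0(\mu)$, the main theorem of \cite{EK} has the coefficient
\[\big(\gcd(A_{13},A_{23})^2+\gcd(A_{14},A_{24})^2\big)\,\sigma_2(\mu)/\mu^3.\]
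In Section \ref{tori} we show, independently of Theorem \ref{main}, that this coefficient needs correcting, and we locate the discrepancy.
\end{exm}

\subsection*{Outline of proof of Theorem \ref{main}}
The projection to $(x,y)$ makes $K$ a principal torus bundle with Lagrangian fibres. We are free to change both the connection and the size of the base.
\begin{itemize}
\item We impose $n+1$ point conditions and translate all the points simultaneously around a loop in the base. This computes $n+1$ times the invariant \eqref{m1}. Equivalently, the points stay over fixed points of the base while the holonomy of the connection varies.
\item We concentrate the curvature in a small disc and make the base large. The curves then project close to tropical curves. These cannot pass through a further generic point, so the curves miss the fibres over the disc (Proposition \ref{avoid}).
\item Away from these fibres, $K$ is an open subset of a complex torus. The angle $\theta$ and the holonomy play the part of local coordinates on the twistor sphere. The invariant becomes a finite sum of invariants of abelian surfaces (Theorem \ref{compare}).
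\item We evaluate this sum, and obtain the other invariants from a circle action.
\end{itemize}

Several of these ideas have precedents. The passage from $T^4$ to $K$ is a Luttinger surgery \cite{Lut,ADK}, and the sum over lifts of a homology class resembles the surgery formula for Seiberg-Witten invariants \cite{MMS}. Tropical limits and dimension counts for tropical curves go back to Mikhalkin \cite{Mik}; for abelian surfaces see \cite{Nis,Bl1}. Complex tori with a common tropical limit, carrying classes of different divisibilities, are the main tool of \cite{Bl2}. The values of the invariants of abelian surfaces are quoted (Theorem \ref{abelian}) and not reproved.

\subsection*{Generalisations}
The left-invariant symplectic forms inducing our orientation are $dt\wedge a+\gamma\wedge b+c\,dx\wedge dy$, where $(a,b)$ is a positive basis of the span of $dx,dy$. They retract onto $W$. Hence Theorem \ref{main}, multiplied by a winding number, applies to any loop of such forms. We do not compute descendant invariants, for which the point conditions no longer keep the curves away from a fibre. Nor do we treat nilmanifolds of higher dimension or higher step.

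\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{back} recalls family invariants and the results on abelian surfaces.
\item Section \ref{bundles} introduces the almost complex structures we use.
\item Section \ref{curves} shows that the curves avoid a fibre.
\item Section \ref{comparison} compares $K$ with the four-torus.
\item Section \ref{enum} proves Theorem \ref{main} and returns to genus one.
\end{itemize}

\subsection*{Notation}
We write $\sigma_i(h)=\sum_{d|h}d^i$, and $\pt^n$ stands for $n$ insertions of $\pt$. In a holomorphic coordinate $s+i\sigma$ on a Riemann surface, $*ds=d\sigma$ and $*d\sigma=-ds$.

\section{Background}\label{back}

\subsection{Family Gromov-Witten invariants}\label{famGW}

Let $Y$ be a closed four-manifold with $\pi_2(Y)=0$. Let $(\omega_s,J_s)$ be a family of almost K\"ahler structures on $Y$ with $c_1=0$, parametrised by a compact oriented manifold $P$. Fix $g,m\geq1$ and a non-zero class $A$. If $P$ has boundary, we require that $A$ have no $J_s$-holomorphic representative for $s\in\partial P$.

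Holomorphic spheres in $Y$ are constant, so the domain $(\Sigma,p_1,\ldots,p_m)$ of a stable map is itself a stable curve. Perturb the Cauchy-Riemann equation by a small generic inhomogeneous term, as in \cite{RT}. The solutions then define a rational pseudocycle, with homology class
\[\GW_{g,m}(P,A)\in H_{2g-2+2m+\dim P}(\Mbar_{g,m}\times Y^m\times P;\QQ).\]
For invariants of families see \cite{BL1,LO}. We use the usual normalisation, in which a regular curve without automorphisms has weight one. The number $\langle\Lambda_j;\alpha_1,\ldots,\alpha_m\rangle_{g,A}$ is the value of $\Lambda_j\otimes\alpha_1\otimes\cdots\otimes\alpha_m\otimes1$ on $\GW_{g,m}(W,A)$. We need three standard properties.

\emph{Invariance.} The class is unchanged by homotopies of the family, and is equivariant under families of diffeomorphisms of $Y$. If a family over $P\times S^1$ is pulled back from $P$, its class is $\GW_{g,m}(P,A)\times[S^1]$.

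\emph{Forgetting a point.} For $m\geq2$, an insertion $\alpha$ of degree two can be removed at the cost of a factor $\alpha(A)$. An insertion of smaller degree makes the invariant vanish.

\emph{Locality.} Suppose that $\dim P=2$ and $m\leq g$. Choose a rational cycle $Z$ in $\Mbar_{g,m}$ which is Poincar\'e dual to $\Lambda_{g-m}$, and smooth maps $Q_1,\ldots,Q_m\colon P\to Y$. We call the intersection number of $\GW_{g,m}(P,A)$ with $Z\times\operatorname{graph}(Q_1,\ldots,Q_m)$ the \emph{constrained count}; the graph is cooriented by $Y^m$. We call a $J_s$-holomorphic stable map $u$ in the class $A$ \emph{constrained} if its domain lies in the support of $Z$ and $u(p_i)=Q_i(s)$ for all $i$.

Suppose all constrained maps have image in an open set $U\subset Y$. By Gromov compactness the same holds for the perturbed solutions being counted, once the perturbation is small. The constrained count is then a finite sum over the classes in $H_2(U;\ZZ)$ which map to $A$, and each term depends on the family only through its restriction to $U$. In the same way, we may discard any closed part of $P$ over which there are no constrained maps.

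\subsection{The four-torus}

For a non-zero class $\tilde A\in H_2(T^4;\ZZ)$ and $1\leq m\leq g$, put
\begin{equation}\label{Rdef}
R_{g,m}(\tilde A)=m\sum_{d|\tilde A}d^{\,2g+2m-3}\,s_{g,m-1}\!\left(\frac{\tilde A^2}{2d^2}\right).
\end{equation}

\begin{thm}[\cite{BL2,BOPY,BC,OP}]\label{abelian}
If $\tilde A$ is an effective curve class on an abelian surface $S$, then
\[\int_{[\Mbar_{g,m}(S,\tilde A)]^{\mathrm{red}}}\Lambda_{g-m}\prod_{i=1}^m\mathrm{ev}_i^*(\pt)=R_{g,m}(\tilde A).\]
\end{thm}

For primitive classes this is \cite{BL2} when $m=g$, and \cite[Theorem 2 and Proposition 2]{BOPY} in general. The extension to all classes is the multiple cover formula, due to Blomme \cite{Bl1,Bl2} for $m=g$ and to Blomme and Carocci \cite{BC} in general. Another unconditional proof is given in \cite[Theorem 3]{OP}.

The linear complex structures on $T^4$ for which $\tilde A$ has type $(1,1)$ form a smooth divisor, the Noether-Lefschetz divisor. It is cut out transversely by the period of the holomorphic two-form on $\tilde A$. The reduced invariant of $S$ equals the family invariant of a small holomorphic disc meeting this divisor transversely at $S$. This is the standard link between reduced invariants and twistor families; see \cite{BL2,MP,KT}, and \cite{LT} for the comparison of algebraic and symplectic invariants. We use it in the following form.

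\begin{lma}\label{local}
Let $(\omega_s,J_s)$ be a family of translation-invariant K\"ahler structures on $T^4$ over a compact oriented surface $P$, with non-zero holomorphic two-forms $\Omega_s$ depending smoothly on $s$. Let $P_0$ be the set of $s$ for which $\Omega_s(\tilde A)=0$ and $\omega_s(\tilde A)>0$. Then $\tilde A$ has no holomorphic representatives over $P\setminus P_0$. If $P_0$ is a single interior point, and is a nondegenerate zero of $s\mapsto\Omega_s(\tilde A)\in\CC$ with sign $\pm$, then the constrained count is $\pm R_{g,m}(\tilde A)$.
\end{lma}

\begin{proof}
The first claim is clear. If $\tilde A^2<0$ then there are no curves and \eqref{Rdef} vanishes, so suppose $\tilde A^2\geq0$. We may replace $P$ by a small disc about $P_0$ and homotope the $Q_i$ to constants. The disc is transverse to the Noether-Lefschetz divisor, with intersection sign $\pm$. Deform it through transverse discs to a holomorphic disc, oriented according to this sign and centred at a projective torus; projective tori are dense in the divisor. At the centre $\tilde A$ has type $(1,1)$, non-negative square and positive area. It is therefore effective, and Theorem \ref{abelian} applies.
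\end{proof}

\subsection{Hodge classes}

\begin{lma}\label{hodge}
For $1\leq m\leq g$, the cycle $Z$ dual to $\Lambda_{g-m}$ can be chosen so that the dual graph $G$ of every curve in its support satisfies $b_1(G)\leq m$.
\end{lma}

\begin{proof}
Let $\Delta\subset\Mbar_{g,m}$ be the closed locus where $b_1(G)\geq m+1$. It is empty if $m=g$. Otherwise it is the image of the map
\[\nu\colon\Mbar_{g-m-1,3m+2}\to\Mbar_{g,m}\]
which glues $m+1$ pairs of points. The Hodge bundle pulls back to an extension of a trivial bundle by a bundle of rank $g-m-1$, so $\nu^*\lambda_{g-m}=0$.

Put $j=2(g-m)$ and use rational coefficients. The kernel of $H^j(\Delta)\to H^j(\Mbar_{g-m-1,3m+2})$ has weights less than $j$ \cite[Proposition 8.2.5]{Del}, whereas $H^j(\Mbar_{g,m})$ is pure of weight $j$. Hence $\lambda_{g-m}$ restricts to zero on $\Delta$. It therefore comes from $H^j_c(\Mbar_{g,m}\setminus\Delta)$, and Poincar\'e duality gives a compact cycle in the complement of $\Delta$.
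\end{proof}

\section{Torus bundles over the torus}\label{bundles}

\subsection{Almost K\"ahler structures from connections}

Let $B$ and $T$ be copies of $\RR^2/\ZZ^2$, with coordinates $(x_1,x_2)=(x,y)$ and $(t,z)$ respectively. Let $\pi\colon Y\to B$ be a principal $T$-bundle; our examples are $K$ and $T^4=B\times T$. A connection on $Y$ is an $\RR^2$-valued one-form $\Theta=(\Theta_1,\Theta_2)$. We regard its curvature $d\Theta$ as a form on $B$, and measure it in the standard flat metric.

For $\rho>0$ the form
\[\rho\,(\Theta_1\wedge a_\theta+\Theta_2\wedge b_\theta)\]
is nondegenerate. It is closed, because its derivative is pulled back from the surface $B$. It is compatible with the almost complex structure $J(\theta,\rho,\Theta)$ whose $(1,0)$-forms are spanned by
\[\Theta_1+i\rho\,a_\theta,\qquad\Theta_2+i\rho\,b_\theta.\]
On $K$, the choice $\rho=1$, $\Theta=(dt,\gamma)$ gives the twistor family. The pairs $(\rho,\Theta)$ form a convex set, so any other choice gives the same invariants.

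\subsection{The Cauchy-Riemann equations}

Let $\Theta'$ be the result of rotating $\Theta$ through the angle $\theta$, so that the symplectic form is $\rho\sum_i\Theta_i'\wedge dx_i$. Given a map $u\colon\Sigma\to Y$, put $f=\pi\circ u$, and let $X=(X_1,X_2)$ be $\rho$ times a local lift of $f$ to $\RR^2$. The form $dX$ is globally defined, and $u$ is $J(\theta,\rho,\Theta)$-holomorphic if and only if
\begin{equation}\label{CR}
*dX=-u^*\Theta'.
\end{equation}
The symplectic area of $u$ is then $\int_\Sigma|dX|^2$.

Say that $A\in H_2(Y;\ZZ)$ has \emph{degree zero} if $\pi_*A=0$. Every class in $K$ has degree zero, since $dx\wedge dy$ is exact there. For a class of degree zero, the function
\[E(\theta)=\int_A(\Theta_1\wedge a_\theta+\Theta_2\wedge b_\theta)\]
does not depend on $\Theta$. On $K$ it is
\begin{equation}\label{area}
E(\theta)=-(A_{23}+A_{14})\cos\theta+(A_{24}-A_{13})\sin\theta.
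\end{equation}

\begin{lma}\label{angle}
If a class $A\neq0$ of degree zero has a $J(\theta,\rho,\Theta)$-holomorphic representative, then $E\not\equiv0$ and $\theta$ is the unique point $\theta_A$ at which $E$ is maximal.
\end{lma}

\begin{proof}
The area $\rho E(\theta)$ is positive, and
\[\rho E'(\theta)=\int_\Sigma(u^*\Theta_1\wedge *u^*\Theta_2-u^*\Theta_2\wedge *u^*\Theta_1)=0.\]
Since $E$ is a linear combination of $\cos\theta$ and $\sin\theta$, the claim follows.
\end{proof}

\subsection{The complement of a fibre}\label{complement}

Let $D\subset B$ be a closed disc and put $U=\pi^{-1}(B\setminus D)\subset K$. Adding to $\gamma$ a suitable one-form from $B$, we obtain a connection on $K$ whose curvature is supported in $D$. Since $H^1(B;\RR)=H^1(B\setminus D;\RR)$, there is a trivialisation $U\cong(B\setminus D)\times T$, preserving the coordinate $t$, in which this connection takes the form
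\begin{equation}\label{flat}
\Theta=(dt+\phi_1,\,dz+\phi_2),
\end{equation}
where $\phi_1,\phi_2$ are constant one-forms on $B$. By adding constant forms to $\Theta$ we can give $\phi_1$ and $\phi_2$ any values without changing the curvature.

The trivialisation embeds $U$ in $T^4$, and \eqref{flat} extends to a flat connection there. The corresponding structures $J(\theta,\rho,\Theta)$ on $T^4$ are translation-invariant, and they agree on $U$ with those of $K$. Let $F$ be the class of the fibre, oriented by $dt\wedge dz$.

\begin{lma}\label{homology}
The group $H_2(U;\ZZ)$ maps isomorphically onto the direct summand of $H_2(T^4;\ZZ)$ consisting of classes of degree zero. The map $H_2(U;\ZZ)\to H_2(K;\ZZ)$ is onto, with kernel generated by $kF$. Both maps preserve self-intersection numbers.
\end{lma}

\begin{proof}
The first claim is the K\"unneth formula, and the last holds because both maps come from orientation-preserving open embeddings. Write $K=M\times S^1$ and $U=M^\circ\times S^1$, where $S^1$ is the $t$-circle. We obtain $M$ from $M^\circ$ by attaching a solid torus whose meridian is homologous to $\pm k$ times the $z$-circle. Hence $H_2(M^\circ)\cong H_2(M)$, and $H_1(M)$ is the quotient of $H_1(M^\circ)$ by $k$ times the $z$-circle. Now apply the K\"unneth formula again.
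\end{proof}

\section{Pseudoholomorphic curves over a large base}\label{curves}

Throughout this section we fix an angle $\theta$, a number $E_0>0$ and integers $g,m\geq1$. Let $\Gamma\subset\RR^2$ be the lattice $\ZZ^2$ rotated through $\theta$.

\subsection{Tropical curves}

\begin{dfn}
A \emph{tropical curve} consists of a finite connected graph $G$, a vector $v_e\in\Gamma$ for each oriented edge $e$, and a continuous map $h\colon G\to B$, such that:
\begin{itemize}
\item $v_e$ changes sign when $e$ is reversed;
\item the vectors $v_e$ of the edges leaving any vertex sum to zero;
\item $h$ maps $e$ to a straight path with displacement $l_ev_e$, for some $l_e\geq0$.
\end{itemize}
\end{dfn}

We allow contracted edges, overlapping edges and vertices of any valence.

\begin{lma}\label{generic}
For almost every $(w_0,\ldots,w_m)\in B^{m+1}$, no tropical curve with $b_1(G)\leq m$ passes through all of $w_0,\ldots,w_m$.
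\end{lma}

\begin{proof}
Constant curves account only for the diagonal. If the $w_i$ lie on a non-constant curve, then each $w_i$ lies on the image of an edge $e_i$ with $v_{e_i}\neq0$. Lift the image of each vertex $V$ to a point $h_V\in\RR^2$. For an edge $e$ from $V$ to $V'$ we have
\[h_{V'}-h_V\in\mu_e+\RR v_e\quad\text{for some }\mu_e\in\ZZ^2.\]
If $V_i$ is the initial vertex of $e_i$, then $w_i$ has a lift $\tilde w_i\in h_{V_i}+\RR v_{e_i}$. There are countably many possibilities for the data $G$, $(v_e)$, $(\mu_e)$, $(e_i)$. It suffices to show that, for fixed data, $(\tilde w_0,\ldots,\tilde w_m)$ is confined to an affine hyperplane.

Take two configurations with the same data, and let $\delta h_V$ and $\delta\tilde w_i$ be their differences. The number
\[n_e=\det(v_e,\delta h_V)\]
is the same for both endpoints $V$ of $e$, and changes sign when $e$ is reversed. Its sum over the edges leaving any vertex is zero. Thus $(n_e)$ is a cycle in $H_1(G;\RR)$. This space has dimension at most $m$, so there are constants $c_0,\ldots,c_m$, not all zero, such that $\sum c_in_{e_i}=0$ for every cycle. Since $n_{e_i}=\det(v_{e_i},\delta\tilde w_i)$, the non-zero linear function $\sum c_i\det(v_{e_i},\tilde w_i)$ takes the same value on both configurations.
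\end{proof}

\subsection{Convergence to a tropical curve}

\begin{dfn}
A stable map $u\colon\Sigma\to Y$ of genus $g$ with $m$ marked points, to any principal $T$-bundle over $B$, is \emph{$\epsilon$-thin} if it has degree zero, is $J(\theta,\rho,\Theta)$-holomorphic and has area $\rho E_0$, where
\[\rho\geq1/\epsilon,\qquad\sup|d\Theta|\leq\epsilon\rho^2.\]
\end{dfn}

\begin{lma}
An $\epsilon$-thin map satisfies
\begin{equation}\label{laplace}
|d{*dX}|\leq\epsilon\,|dX|^2.
\end{equation}
Moreover, for $i=1,2$ and any interval $I\subset\RR/\ZZ$ of length $1/\rho$,
\begin{equation}\label{strip}
\int_{\{x_i\circ f\in I\}}|dX_i|^2\leq E_0.
\end{equation}
\end{lma}

\begin{proof}
Differentiating \eqref{CR} gives $d{*dX}=-f^*d\Theta'$. Since $f^*(dx\wedge dy)=\rho^{-2}dX_1\wedge dX_2$, this implies \eqref{laplace}.

Let $\chi\geq0$ be a smooth function on $\RR/\ZZ$ with mean $\bar\chi$, and write $\chi=\bar\chi+\psi'$ with $\psi$ periodic. Regard these as functions of $x_i$. By \eqref{CR} and Stokes's theorem,
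\[\int_\Sigma(\chi\circ f)\,|dX_i|^2=\rho\int_\Sigma u^*(\Theta_i'\wedge\chi\,dx_i)=\bar\chi\int_\Sigma|dX_i|^2+\rho\int_\Sigma f^*(\psi\,d\Theta_i').\]
The last term vanishes because $f$ has degree zero. The left-hand side is therefore at most $\bar\chi\rho E_0$. Let $\chi$ decrease to the indicator function of the closure of $I$.
\end{proof}

\begin{prp}\label{limit}
Let $u_n\colon\Sigma_n\to Y_n$ be $\epsilon_n$-thin, where $\epsilon_n\to0$. Suppose that the domains converge in $\Mbar_{g,m}$ to a curve with dual graph $G$. Then there is a tropical curve $h\colon G\to B$ such that a subsequence of the sets $f_n(\Sigma_n)$ converges to $h(G)$ in the Hausdorff metric.
\end{prp}

\begin{proof}
We pass to subsequences freely and usually omit the index $n$. For large $n$, the curve $\Sigma_n$ is a union of pieces $\Sigma_V$, indexed by the vertices of $G$, and necks, indexed by the edges. Each $\Sigma_V$ is a fixed compact connected surface, possibly with boundary, on which the complex structures converge smoothly. Each neck is either a cylinder $[0,l]\times\RR/\ZZ$ or a pair of discs meeting at a node. In the second case we delete the node, leaving two half-infinite cylinders. Choose conformal metrics which are standard on the cylinders and converge on the $\Sigma_V$. These metrics have uniformly bounded geometry.

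\emph{Step 1: there is a uniform bound $|dX|\leq C$.} The function $|dX|$ tends to zero at the nodes, so it attains its maximum. Suppose that the maxima tend to infinity. Rescale conformal coordinates about a maximum point so that the maximum becomes one, and normalise $X$ to vanish at that point. We obtain maps with bounded gradient on discs exhausting $\CC$. By \eqref{laplace} their Laplacians tend to zero uniformly. By elliptic estimates they converge in $C^1_{\mathrm{loc}}$ to a harmonic map $X^\infty\colon\CC\to\RR^2$, whose gradient is bounded and is non-zero at the origin.

By Liouville's theorem $X^\infty$ is linear. If $X_i^\infty$ is a non-zero component, then $|dX_i^\infty|^2$ has infinite integral over the strip $\{|X_i^\infty|<1/4\}$. This contradicts \eqref{strip}.

It follows that $f(\Sigma_V)$ has diameter $O(1/\rho)$. We may assume that it converges to a point $h(V)$.

\emph{Step 2: the necks.} Consider one of the cylinders, with coordinates $(s,\sigma)$ and length $l\leq\infty$. Put
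\[L(s)=\int_0^1|\partial_\sigma X|\,d\sigma\leq C.\]
The loop $f(s,\cdot)$ has length $L(s)/\rho$. For large $n$ it is contractible and bounds a disc of area at most $L(s)^2/\rho^2$. In particular $X$ is single-valued on the cylinder. Let $\bar X(s)$ be its mean over $\sigma$. By \eqref{CR},
\[\bar X'(s)=\oint *dX=-\oint u^*\Theta'.\]
The integral of $\Theta'$ around a loop in $Y$ is congruent modulo $\Gamma$ to the integral of $d\Theta'$ over a disc bounding its projection. Hence there is $v\in\Gamma$ with
\begin{equation}\label{slope}
|\bar X'(s)-v|\leq\epsilon L(s)^2.
\end{equation}
Once $\epsilon C^2<1/2$, continuity shows that $v$ is independent of $s$. It is bounded, so we may assume that it is independent of $n$.

We have $\int L(s)^2\,ds\leq\int_\Sigma|dX|^2=\rho E_0$. Integrating \eqref{slope} and using $|X-\bar X|\leq C$ gives
\begin{equation}\label{straight}
\frac1\rho\,\big|X(s,\sigma)-\bar X(0)-sv\big|\leq\frac C\rho+\epsilon E_0
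\end{equation}
on the whole cylinder, however long it is. The right-hand side tends to zero.

If $v=0$, the image of the cylinder in $B$ therefore shrinks to a point. If $v\neq0$, then $|\bar X'|\geq1/2$, so $l/4\leq\rho E_0$. In this case the cylinder is finite, and we may assume that $l/\rho$ converges to some $l_e\geq0$. By \eqref{straight} its image converges to a straight path with displacement $l_ev$. In either case we put $v_e=v$, where $e$ is oriented by increasing $s$. Note that $v=0$ on both halves of a nodal neck. This defines $h\colon G\to B$ and proves the Hausdorff convergence.

\emph{Step 3: the vertices.} Parametrise the cylinders adjacent to $\Sigma_V$ so that $s=0$ on $\partial\Sigma_V$. By Stokes's theorem, \eqref{laplace} and Step 1,
\[\sum_{e\text{ leaving }V}\bar X_e'(0)=\int_{\Sigma_V}d{*dX}=O(\epsilon).\]
Together with \eqref{slope}, this shows that the vectors $v_e$ of the edges leaving $V$ sum to zero. So $h$ is a tropical curve.
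\end{proof}

\subsection{Avoiding a fibre}

\begin{prp}\label{avoid}
Let $Z$ be as in Lemma \ref{hodge} and $(w_0,\ldots,w_m)$ as in Lemma \ref{generic}. There is $\epsilon>0$ with the following property. If $u$ is $\epsilon$-thin, its domain lies in the support of $Z$, and $f(p_i)=w_i$ for $i=1,\ldots,m$, then $f(\Sigma)$ is disjoint from the closed disc of radius $\epsilon$ about $w_0$.
\end{prp}

\begin{proof}
Otherwise there are counterexamples $u_n$ with $\epsilon_n\to0$. The support of $Z$ is compact, so a subsequence of the domains converges to a curve whose dual graph has $b_1(G)\leq m$. The tropical curve given by Proposition \ref{limit} then passes through $w_0,\ldots,w_m$, which is impossible.
\end{proof}

\section{Comparison with the four-torus}\label{comparison}

\begin{thm}\label{compare}
Let $A\in H_2(K;\ZZ)$ be a non-torsion class and let $1\leq m\leq g$. For $\ell=(\ell_1,\ell_2)\in\ZZ^2$ put
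\[\xi=\ell_2\,dx-\ell_1\,dy,\qquad\eta=[\xi\wedge dt\wedge\gamma],\qquad N=\int_A\xi\wedge dt.\]
Then there are a set $U$ as in Section \ref{complement} and a lift $\tilde A\in H_2(U;\ZZ)\subset H_2(T^4;\ZZ)$ of $A$ such that
\[m\,\langle\Lambda_{g-m};\pt^{m-1},\eta\rangle_{g,A}=\sgn(N)\sum_{j=1}^{|N|}R_{g,m}(\tilde A+jkF).\]
\end{thm}

\begin{proof}
If $E\equiv0$, there are no curves by Lemma \ref{angle}, and \eqref{area} gives $A^2<0$, so both sides vanish. Otherwise we apply Section \ref{curves} with $\theta=\theta_A$ and $E_0=E(\theta_A)$.

\emph{Step 1: choices.} Choose $Z$, distinct points $w_0,\ldots,w_m$ and $\epsilon$ as in Proposition \ref{avoid}. After decreasing $\epsilon$, the closed $\epsilon$-disc $D$ about $w_0$ is embedded and contains no other $w_i$. Choose a connection $\Theta$ with curvature supported in $D$, as in Section \ref{complement}. For a lift $\tilde A$ of $A$ put
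\[\kappa(\tilde A)=\int_{\tilde A}\Theta_1\wedge\Theta_2=\int_{\tilde A}(dt\wedge dz+dt\wedge\phi_2+\phi_1\wedge dz).\]
Since $A$ is not torsion, this is a non-constant affine function of $(\phi_1,\phi_2)$. Also $\kappa(\tilde A+kF)=\kappa(\tilde A)+k$. We can therefore choose $\phi_1,\phi_2$ so that $\kappa(\tilde A)\notin\ZZ$ for every lift. Finally, choose $\rho\geq1/\epsilon$ so large that $\sup|d\Theta|\leq\epsilon\rho^2$.

For $r\in[0,1]$ put
\[\Theta^r=\Theta+(0,kr\xi),\qquad J_{\theta,r}=J(\theta,\rho,\Theta^r).\]
The curvature of $\Theta^r$ is independent of $r$. Applied to the flat connection \eqref{flat}, the same formulae define a family of linear complex structures on $T^4$. The two families agree on $U$.

\emph{Step 2: the count in $K$.} The formula
\[\tau_r(x,y,z,t)=(x+r\ell_1,\ y+r\ell_2,\ z+kr\ell_2x,\ t)\]
commutes with the group defining $K$. It gives a path of bundle automorphisms covering the translations by $r\ell$. Here $\tau_0$ is the identity, and $\tau_1$ is the gauge transformation $z\mapsto z+k(\ell_2x-\ell_1y)$. Thus $\tau_1^*\Theta=\Theta^1$, and $r\mapsto(\tau_r)_*\Theta^r$ is a closed loop of connections. It follows that
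\[(\tau_r)_*J_{\theta,r}=J(\theta,\rho,(\tau_r)_*\Theta^r)\]
is a family over $W\times S^1$. By convexity it is homotopic to the pullback of the twistor family, so its class is $\GW_{g,m}(W,A)\times[S^1]$.

For $i=1,\ldots,m$, choose a smooth closed loop $Q_i(r)$ in $K$ which lies over $w_i+r\ell$ and along which $t$ is constant. We have
\[[dx]\cup\eta=\ell_1\pt,\qquad[dy]\cup\eta=\ell_2\pt,\qquad[dt]\cup\eta=0.\]
The graph of $Q_i$ in $K\times S^1$ is therefore dual to $\pt+\eta\wedge dr$. Multiplying these $m$ classes and evaluating, we find that the constrained count is
\begin{equation}\label{count}
m\,\langle\Lambda_{g-m};\pt^{m-1},\eta\rangle_{g,A}.
\end{equation}
Now apply $\tau_r^{-1}$. The constrained maps become $J_{\theta,r}$-holomorphic maps which send $p_i$ to $\tau_r^{-1}Q_i(r)$. This point lies over $w_i$ for every $r$.

\emph{Step 3: transfer to $T^4$.} The points $\tau_r^{-1}Q_i(r)$ lie in $U$, so they also define constraints in $T^4$. Consider a constrained map, either to $K$ in the class $A$, or to $T^4$ in a class $\tilde A$ lifting $A$. By Lemma \ref{angle} it has $\theta=\theta_A$, and by the choice of $\rho$ it is $\epsilon$-thin. By Proposition \ref{avoid} its image lies in $U$.

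On $T^4$ the holomorphic two-form is
\[\Omega_{\theta,r}=(\Theta^r_1+i\rho\,a_\theta)\wedge(\Theta^r_2+i\rho\,b_\theta).\]
Since $\tilde A$ has degree zero,
\begin{equation}\label{period}
\Omega_{\theta,r}(\tilde A)=\kappa(\tilde A)-kNr+i\rho E'(\theta).
\end{equation}
This does not vanish at $r=0$ or $r=1$, because $\kappa(\tilde A)\notin\ZZ$. So there are no curves in $T^4$ in the class $\tilde A$ over the boundary of $W\times[0,1]$, and hence no constrained maps to $K$ over it either. By locality and Lemma \ref{homology}, the number \eqref{count} is the sum, over all lifts $\tilde A$ of $A$, of the constrained counts in $T^4$ over $W\times[0,1]$.

\emph{Step 4: the count in $T^4$.} A zero of \eqref{period} at which the area is positive has $\theta=\theta_A$ and $kNr=\kappa(\tilde A)$. If $N=0$ there is none. If $N\neq0$, there is one exactly when $\kappa(\tilde A)$ lies between $0$ and $kN$. The values of $\kappa$ on the lifts of $A$ form a coset of $k\ZZ$ containing no integers. Hence exactly $|N|$ consecutive lifts contribute.

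In the positively oriented coordinates $(-\theta,r)$, and using $E''=-E$, the Jacobian of \eqref{period} at such a zero is
\[\det\begin{pmatrix}0&-kN\\ \rho E_0&0\end{pmatrix}=kN\rho E_0.\]
By Lemma \ref{local}, each of these lifts contributes $\sgn(N)$ times its value of $R_{g,m}$.
\end{proof}

\section{Enumeration of curves in $K$}\label{enum}

\subsection{Summing over lifts}

\begin{lma}\label{arith}
In the situation of Theorem \ref{compare}, for every $d\geq1$,
\[\#\{1\leq j\leq|N|: d\text{ divides }\tilde A+jkF\}=\frac{|N|}{d}\,\#\{A'\in H_2(K;\ZZ):dA'=A\}.\]
\end{lma}

\begin{proof}
By Lemma \ref{homology}, divisibility in $H_2(T^4;\ZZ)$ can be tested in $H_2(U;\ZZ)$. If $\tilde A$ is not divisible by $d$ modulo $F$, both sides vanish. Otherwise write $\tilde A=d\tilde A_0+cF$; then $d$ divides $N$. The left-hand side is $|N|/d$ times the number of $j\in\ZZ/d$ with $jk\equiv-c\pmod d$. The classes $A'$ are the images of $\tilde A_0+iF$, where $i\in\ZZ/k$ and $di\equiv c\pmod k$. Each of these two congruences has $\gcd(d,k)$ solutions if $\gcd(d,k)$ divides $c$, and none otherwise.
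\end{proof}

\subsection{A circle action}

Translation in $t$ preserves each $\omega_\theta$. Contraction with $\partial_t$ induces a derivation $\iota$ of $H^*(K;\QQ)$, which we extend to $H^*(K^m;\QQ)$ using the diagonal action. The following relation is an analogue of those which translations give for abelian varieties \cite{BOPY}.

\begin{lma}\label{circle}
For every $\alpha\in H^*(K^m;\QQ)$ we have $\langle\Lambda_j;\iota\alpha\rangle_{g,A}=0$.
\end{lma}

\begin{proof}
Pull the twistor family back to $W\times S^1$, and act over $(\theta,s)$ by $t\mapsto t+s$. This preserves the family, and hence its class $\GW_{g,m}(W,A)\times[S^1]$. It pulls $\alpha$ back to $\alpha+ds\wedge\iota\alpha$. So $\Lambda_j\otimes(ds\wedge\iota\alpha)$ vanishes on that class.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $m=n+1$. Substituting \eqref{Rdef} and Lemma \ref{arith} into Theorem \ref{compare}, and cancelling $m$, we get
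\[\langle\Lambda;\pt^n,\eta\rangle_{g,A}=\sum_{dA'=A}\frac Nd\,d^{\,2g+2n-1}s_{g,n}\!\left(\frac{A^2}{2d^2}\right)=N\,c_{g,n}(A).\]
The choices $\xi=dy$ and $\xi=dx$ give \eqref{m1}.

Next, we have
\[\iota\pt=\ee_{124},\qquad\iota\ee_{134}=-\ee_{14},\qquad\iota\ee_{234}=-\ee_{24}.\]
Lemma \ref{circle} with $\alpha=\pt^{\otimes(n+1)}$ gives \eqref{m2}. With $\alpha=\pt^{\otimes n}\otimes\ee_{134}\otimes\ee_{234}$ it gives
\begin{align*}
n\,\langle\Lambda;\pt^{n-1},\ee_{134},\ee_{234},\ee_{124}\rangle_{g,A}
&=\langle\Lambda;\pt^n,\ee_{14},\ee_{234}\rangle_{g,A}-\langle\Lambda;\pt^n,\ee_{134},\ee_{24}\rangle_{g,A}\\
&=(A_{14}A_{23}-A_{24}A_{13})\,c_{g,n}(A),
\end{align*}
by the divisor equation and \eqref{m1}. This is \eqref{m3}.

Finally, consider any invariant $\langle\Lambda_j;\alpha_1,\ldots,\alpha_m\rangle_{g,A}$ with homogeneous insertions. It vanishes if some insertion has degree zero or one; if $m=1$, first add an insertion of degree two which is non-zero on $A$. Insertions of degree two can be removed. We are left with, say, $a$ point classes and $b$ classes of degree three, and the dimension constraint reads
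\[2j+2a+b=2g-1.\]
So $b$ is odd. Odd insertions anticommute and $H^3(K;\QQ)$ has dimension three, so the invariant vanishes unless $b=1$ or $b=3$. These are the cases \eqref{m1}--\eqref{m3}.\qed

\subsection{Tori}\label{tori}

Let $k=1$. We give two arguments, neither using Theorem \ref{main}, which show that the formula of \cite{EK} quoted in Example \ref{exone} must be changed.

First, consider the diffeomorphism $\varphi(x,y,z,t)=(x,y,z+t,t)$ of $K$. We have $\varphi^*\omega_\theta=\omega_\theta+dt\wedge b_\theta$, and the forms $\omega_\theta+s\,dt\wedge b_\theta$ are symplectic for all $s$. So $\varphi^*W$ is homotopic to $W$. Moreover $\varphi_*E_{13}=E_{13}+E_{14}$, and $\varphi$ acts trivially on $H_3(K;\ZZ)$. Therefore
\[\GW_{1,1}(W,E_{13})=\GW_{1,1}(W,E_{13}+E_{14}).\]
The formula of \cite{EK} gives $E_{134}$ on the left and $2E_{134}$ on the right. Equation \eqref{genusone} gives $E_{134}$ on both sides.

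Second, the tori in the class $\mu E_{13}$, $\mu\geq1$, can be listed by hand. Take $\rho=1$ and $\Theta=(dt,\gamma)$. By Lemma \ref{angle}, $\theta=-\pi/2$, so the $(1,0)$-forms are $dt-i\,dy$ and $\gamma+i\,dx$. On a holomorphic torus in this class we have
\[\int|dx|^2=\int\gamma\wedge dx=0.\]
Hence $x$ is constant and $dz=x\,dy$. The projection to the $(y,t)$-torus is a covering, given by a sublattice $\Pi\subset\ZZ^2$ of index $\mu$. For each $d|\mu$ there are $\mu/d$ sublattices with $y(\Pi)=d\ZZ$. For each of them the torus closes up exactly when $x\in\frac1d\ZZ/\ZZ$.

A torus with one marked point is determined by $\Pi$ and the image of the marked point, which can be anywhere in these $d$ level sets of $x$. The moduli space therefore consists of
\[\sum_{d|\mu}\frac\mu d\cdot d=\mu\,\sigma_0(\mu)\]
three-tori, each embedded by the evaluation map and representing $\pm E_{134}$. They are regular by \cite[Section 7]{EK}. Their number agrees with \eqref{genusone}. The formula of \cite{EK} gives $\sigma_2(\mu)E_{134}$, which for $\mu=2$ is too large whatever the orientations.

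The number of components of the moduli space found in \cite[Section 8]{EK} agrees with this count. The discrepancy lies in the multiplicity assigned to each component. A component is parametrised there using translations by the centre of the group, up to the first translation which lies in the lattice. However, a shorter translation may already carry a torus to a reparametrisation of itself, so the component is covered more often than is allowed for.

\begin{thebibliography}{99}

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem{Bl1} T. Blomme, \emph{Tropical curves in abelian surfaces III: pearl diagrams and multiple cover formulas}, arXiv:2205.07684.

\bibitem{Bl2} T. Blomme, \emph{A short proof of the multiple cover formula for point insertions}, arXiv:2501.01274.

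\bibitem{BC} T. Blomme and F. Carocci, \emph{Multiple cover formulas for abelian surfaces via correlated invariants}, arXiv:2512.08357.

\bibitem{BL1} J. Bryan and N. C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000), 371--410.

\bibitem{BL2} J. Bryan and N. C. Leung, \emph{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999), 311--328.

\bibitem{BOPY} J. Bryan, G. Oberdieck, R. Pandharipande and Q. Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{EK} J. D. Evans and J. K\k{e}dra, \emph{Pseudoholomorphic tori in the Kodaira-Thurston manifold}, arXiv:1205.1239. Our references are to the arXiv version.

\bibitem{KT} M. Kool and R. P. Thomas, \emph{Reduced classes and curve counting on surfaces I: theory}, Algebr. Geom. 1 (2014), 334--383.

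\bibitem{LO} H. V. L\^e and K. Ono, \emph{Parameterized Gromov-Witten invariants and topology of symplectomorphism groups}, Adv. Stud. Pure Math. 52 (2008), 51--75.

\bibitem{LT} J. Li and G. Tian, \emph{Comparison of algebraic and symplectic Gromov-Witten invariants}, Asian J. Math. 3 (1999), 689--728.

\bibitem{Lut} K. M. Luttinger, \emph{Lagrangian tori in $\RR^4$}, J. Differential Geom. 42 (1995), 220--228.

\bibitem{MP} D. Maulik and R. Pandharipande, \emph{Gromov-Witten theory and Noether-Lefschetz theory}, arXiv:0705.1653.

\bibitem{Mik} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem{MMS} J. Morgan, T. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg-Witten invariants}, Math. Res. Lett. 4 (1997), 915--929.

\bibitem{Nis} T. Nishinou, \emph{Realization of tropical curves in abelian surfaces}, preprint, 2020.

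\bibitem{OP} G. Oberdieck and R. Pandharipande, \emph{The multiple cover formula for K3 and abelian surfaces}, arXiv:2605.30008.

\bibitem{RT} Y. Ruan and G. Tian, \emph{Higher genus symplectic invariants and sigma models coupled with gravity}, Invent. Math. 130 (1997), 455--516.

\bibitem{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\end{thebibliography}

\end{document}
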